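\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{obs}{Observation}
\DeclareMathOperator{\Obs}{obs}
\DeclareMathOperator{\conv}{conv}
\newcommand{\Obsc}{\Obs_{\mathrm c}}
\newcommand{\eps}{\varepsilon}
\let\doendproof\endproof
\renewcommand\endproof{~\hfill$\qed$\doendproof}

\title{Obstructing Visibilities in Graphs with Few Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In an \emph{obstacle representation} of a graph, the vertices are points in the plane, and two of them are adjacent exactly if the segment between them misses all obstacles. The \emph{obstacle number} is the least number of polygonal obstacles in such a representation. We determine, up to a factor of order $(\log\log m)^2$, how large this number can be for a graph with $m$ edges. Some graphs need $\Omega(m/\log m)$ obstacles of arbitrary shape, and $O(m(\log\log m)^2/\log m)$ convex obstacles are always enough.

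The lower bound comes from split graphs with $n$ vertices, $O(n\log n)$ edges, and obstacle number $\Omega(n)$. This improves the bound $\Omega(n/\log\log n)$ known for unrestricted $n$-vertex graphs. The same methods give an explicit graph that needs $n^{1/2-o(1)}$ obstacles, and they show that the maximum convex obstacle number of $d$-degenerate graphs is $n^{1-\Theta(1/d)}$.
\end{abstract}

\section{Introduction}

Let $P$ be a finite point set in general position, and let $\mathcal O$ be a family of pairwise disjoint closed simple polygons that avoid $P$. The polygons are called \emph{obstacles}. The \emph{visibility graph} has vertex set $P$, and $pq$ is an edge if the segment $\overline{pq}$ meets no obstacle. The pair $(P,\mathcal O)$ is an \emph{obstacle representation} of this graph. The \emph{obstacle number} $\Obs(G)$ is the minimum size of $\mathcal O$ over all representations of $G$. If we admit only convex obstacles, we get the \emph{convex obstacle number} $\Obsc(G)\ge\Obs(G)$.

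A basic task is to find out which graphs force many obstacles, and how many. The strongest known lower bounds concern dense graphs, while the general upper bounds make no use of having few edges. In this paper we measure a graph by its number of edges. For this measure we obtain lower and upper bounds that agree up to a doubly logarithmic factor.

\smallskip\noindent\textit{\textbf{Previous work.}}
Alpert et al.~\cite{akl} defined the obstacle number, proved that it is unbounded, and asked for the size of a smallest graph with obstacle number $h$. Chaplick et al.~\cite{clpw} answered this for $h=2$: eight vertices are necessary and sufficient. For large $n$, Mukkamala et al.~\cite{mps,mpp} found $n$-vertex graphs that need $\Omega(n/\log^2n)$ and then $\Omega(n/\log n)$ obstacles. Dujmovi\'c and Morin~\cite{dm} reached $\Omega(n/(\log\log n)^2)$. Balko et al.~\cite{bcg} proved $\Omega(n/\log\log n)$ in general and $\Omega(n)$ for convex obstacles. All these results count dense graphs. In terms of the number $m$ of edges, they give at most $\Omega(\sqrt m)$.

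Balko, Cibulka, and Valtr~\cite{bcv} showed that $\Obsc(G)\le(n-1)(\lceil\log\chi(G)\rceil+1)$, and hence that $O(n\log n)$ obstacles always suffice. They also proved that split graphs need at most $n-1$ obstacles. For a graph with $O(n)$ edges, their bounds are at least linear in the number of edges. Constant bounds are known for some very restricted sparse classes. Partial 2-trees need one obstacle~\cite{fkk}, and outerplanar graphs need at most five convex ones~\cite{fss}. On the other hand, there is a planar graph that needs two obstacles~\cite{bcf}. See also the recent overview in~\cite{dhkl}.

\smallskip\noindent\textit{\textbf{Preliminaries.}}
Graphs are finite and simple, and logarithms are binary. A \emph{split graph} consists of a clique, an independent set, and any edges between the two. A graph is \emph{$d$-degenerate} if each of its subgraphs has a vertex of degree at most $d$. An obstacle \emph{blocks} a pair of vertices if it meets the segment between them.

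The \emph{order type} of a labeled point set in general position lists the orientations of all triples. We use the theorem of Goodman and Pollack~\cite{gp} that $N$ points in the plane have $N^{O(N)}$ possible order types. Unless we say otherwise, implied constants are absolute.

\smallskip\noindent\textit{\textbf{Our contribution.}}
We prove the following.
\begin{itemize}[topsep=0pt]
\item There are split graphs with $n$ vertices, $O(n\log n)$ edges, and obstacle number $\Omega(n)$. Hence $m$ edges can force $\Omega(m/\log m)$ obstacles (Theorem~\ref{thm:lower}). By~\cite{bcv}, the linear bound is optimal for split graphs.
\item Every graph with $m$ edges can be represented with $O(m(\log\log m)^2/\log m)$ convex obstacles (Theorem~\ref{thm:upper}). So the maximum obstacle number of graphs with $m$ edges is $m/(\log m)^{1+o(1)}$, whether or not obstacles must be convex. Equivalently, a graph with obstacle number at least $h$ and as few edges as possible has $h(\log h)^{1+o(1)}$ edges.
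\item An explicit $n$-vertex graph has obstacle number $\Omega(\sqrt n/\log^{5/2}n)$. It shows that the obstacle number can be exponential in the vertex cover number (Theorem~\ref{thm:explicit}).
\item The maximum convex obstacle number of $d$-degenerate $n$-vertex graphs is $n^{1-\Theta(1/d)}$ (Theorem~\ref{thm:degenerate}).
\end{itemize}
The lower bounds rest on one geometric fact. Seen from a vertex of a clique, an obstacle of any shape behaves almost like a convex one (Lemma~\ref{lem:sector}). Encoding a representation by order types goes back to~\cite{mpp}, and the convex case of our count is close to the one in~\cite{bcg}.

The upper bound builds on the idea of~\cite{bcv} to serve many pairs by one obstacle. We add a labeling that puts almost all edges on few \emph{diagonals}, so that the remaining diagonals can be blocked in long runs. Vertex labelings with few distinct sums along the edges have been studied before, for example in~\cite{aabl}. To deal with high degrees we decompose into spread families, as in~\cite{alwz,kz}.

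\smallskip\noindent\textit{\textbf{Remarks and Open Problems.}}
We do not close the gap of order $(\log\log m)^2$. One factor $\log\log m$ comes from the labeling and the other from the term $\log\chi(G)$ in~\cite{bcv}. We also do not determine the order of the maximum in terms of the number of vertices. Our lower bound for degenerate graphs is proved for convex obstacles only, and we leave open whether it holds for arbitrary ones.

\section{Sparse Graphs That Need Many Obstacles}\label{sec:lower}

Throughout this section, $G$ is a split graph with a clique $H$ of size $a$ and an independent set $B$ of size $n$. Consider a representation of $G$ with $h$ obstacles. Choose a point $o_F$ inside each obstacle $F$ such that these points and the vertices are in general position.

For $v\in B$ we choose at most three neighbors, the \emph{guides} of $v$, as follows.
\begin{itemize}[topsep=0pt]
\item If $v$ has at most two neighbors, we take all of them.
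\item Otherwise, if $v\notin\conv N(v)$, we take the two neighbors that bound the angle under which $v$ sees $N(v)$.
\item If $v\in\conv N(v)$, we take three neighbors whose triangle contains $v$.
\end{itemize}
A vertex $x\in H$ is \emph{inner} for $v$ if it lies in the interior of the convex angle $yvy'$ for two guides $y,y'$ of $v$. In that case put
\[
R(v,x)=\conv\{v,x,y,y'\}.
\]
Every neighbor of $v$ is a guide or is inner for $v$.

\begin{obs}\label{obs:R}
Let $x$ be inner for $v$. Then each obstacle is either contained in $R(v,x)$ or disjoint from it. The ray from $x$ through $v$ meets $R(v,x)$ exactly in $\overline{xv}$.
\end{obs}
\begin{proof}
The set $R(v,x)$ is the triangle $vyy'$ or the convex quadrilateral $vyxy'$. All its sides are edges of $G$, because $H$ is a clique and $y,y'$ are neighbors of $v$. Obstacles are connected and miss all edges, which gives the first claim. The second holds since $v$ is a corner of $R(v,x)$.
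\end{proof}

\begin{lem}\label{lem:sector}
For every $x\in H$, there are at most $2h+3$ rays from $x$ that cut the plane into convex sectors with the following property. For each open sector $S$, either $S$ meets no obstacle, or there is an obstacle $F^*$ such that, for all $v\in B\cap S$ for which $x$ is inner,
\[
xv\notin E(G)\iff o_{F^*}\in R(v,x).
\]
\end{lem}
\begin{proof}
An obstacle $F$ is simply connected and does not contain $x$. So the polar angle around $x$ has a continuous branch on $F$, and its range is an interval $[\alpha_F,\beta_F]$. Draw the rays with directions $\alpha_F$ and $\beta_F$ for all $F$. Add three rays that make all sectors convex.

Suppose that $F$ meets the open sector $S$. Neither $\alpha_F$ nor $\beta_F$ is a direction of $S$. Therefore $[\alpha_F,\beta_F]$ contains a whole lift of the angular range of $S$. It follows that $F$ contains a simple arc $\gamma_F$ that runs through $S$ from one bounding ray to the other. Fix one such arc for every obstacle that meets $S$. These arcs are pairwise disjoint, so one of them separates $x$ from all the others within the closure of $S$. Let $F^*$ be its obstacle.

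Now let $v\in B\cap S$, and let $x$ be inner for $v$. Each of the arcs meets the ray from $x$ through $v$. If $o_{F^*}\in R(v,x)$, then $F^*\subseteq R(v,x)$ by Observation~\ref{obs:R}. So $\gamma_{F^*}$ meets $\overline{xv}$, and $xv$ is a non-edge.

Conversely, suppose that an obstacle $F$ blocks $xv$. Then $F$ meets $S$, and $F\subseteq R(v,x)$. Hence $\gamma_F$ meets $\overline{xv}$. By the choice of $F^*$, the arc $\gamma_{F^*}$ meets $\overline{xv}$ too. Thus $F^*\subseteq R(v,x)$.
\end{proof}

After a small perturbation of the obstacles, we may assume that no vertex of $B$ lies on one of these rays. If all obstacles are convex, neither the clique nor the guides are needed.

\begin{obs}\label{obs:convex}
Consider a representation of any graph by $h$ convex obstacles, a vertex $x$, and the sectors constructed above. In each sector, a line separates the neighbors of $x$ from its non-neighbors.
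\end{obs}
\begin{proof}
If the sector meets no obstacle, all its vertices are neighbors of $x$. Otherwise we can take all arcs $\gamma_F$ to be segments. Within the sector, every obstacle other than $F^*$ lies behind $\gamma_{F^*}$. A vertex in front of $\gamma_{F^*}$ lies in front of all of $F^*$ on its ray from $x$, as $F^*$ is convex and contains no vertex. So the non-neighbors are exactly the vertices behind $\gamma_{F^*}$.
\end{proof}

Let $G(n,a,d)$ be the random split graph in which every $v\in B$ independently chooses a uniformly random $d$-subset of $H$ as its neighborhood. Let $G^-(n,a,d)$ be the same graph without the edges inside $H$.

\begin{lem}\label{lem:count}
There are constants $c,C>0$ with the following property. Let $2d\le a\le n$ and $d\log(a/d)\ge C\log n$. Then, with probability tending to $1$ as $n\to\infty$, both $\Obs(G(n,a,d))$ and $\Obsc(G^-(n,a,d))$ are at least $cnd/a-2$.
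\end{lem}
\begin{proof}
Put $h=\lfloor cnd/a\rfloor-2$ and $b=2h+3$. We may assume that $h\ge0$, and we have $b\le 2cnd/a\le n$. We encode every outcome of $G(n,a,d)$ that can be represented with at most $h$ obstacles. First we record
\begin{enumerate}[(i),topsep=0pt]
\item the order type of the vertices together with the points $o_F$, and
\item the guides of every vertex of $B$.
\end{enumerate}
There are at most $3n$ points in (i) and at most $(a+1)^{3n}$ choices in (ii). Together this leaves at most $2^{C_0n\log n}$ possibilities, for a constant $C_0$. These data tell us which vertices are inner for $v$ and which points $o_F$ lie in $R(v,x)$. They also determine the cyclic order of $B$ around each $x\in H$.

The sectors of Lemma~\ref{lem:sector} split this cyclic order into at most $b$ blocks of consecutive vertices. For every $x\in H$ we record
\begin{enumerate}[(i),topsep=0pt,start=3]
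\item the blocks, and
\item for each block, the set of its vertices $v$ such that $x$ is inner for $v$ and $xv$ is a non-edge.
\end{enumerate}
By Lemma~\ref{lem:sector}, a set in (iv) is empty or is the set of those $v$ in the block for which $x$ is inner and $o_F\in R(v,x)$, for a single obstacle $F$. For a block of size $s$, this set depends only on the cell that contains $o_F$ in an arrangement of at most $4s$ lines, namely those supporting the sides of the polygons $R(v,x)$. Hence, given (i)--(iii), there are $O(s^2)$ candidates for it.

The block sizes add up to $n$. By the inequality of arithmetic and geometric means, there are at most $(C_1n/b)^{3b}$ choices for (iii) and (iv) for each $x$, where $C_1$ is a sufficiently large constant. The recorded data determine the graph. So the logarithm of the number of encoded graphs is at most
\[
C_0n\log n+3ab\log\frac{C_1n}{b}\;\le\;C_0n\log n+6cnd\log\frac{C_1a}{2cd}.
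\]
Choose $C=4C_0$, and choose $c$ small. Since $a/d\ge2$, each of the two terms is then at most $\frac14nd\log(a/d)$. The number of equally likely outcomes is $\binom ad^n\ge2^{nd\log(a/d)}$. This proves the claim for $G(n,a,d)$.

For $G^-(n,a,d)$ we omit (ii), and in (iv) we record the non-neighbors of $x$ in each block. By Observation~\ref{obs:convex}, they are cut off by a line. A set of $s$ points has $O(s^2)$ such subsets, and its order type determines them. So the same count applies.
\end{proof}

\begin{thm}\label{thm:lower}
There are split graphs with $n$ vertices, $O(n\log n)$ edges, and obstacle number $\Omega(n)$. For all large $m$, some graph with at most $m$ edges has obstacle number $\Omega(m/\log m)$.
\end{thm}
\begin{proof}
Apply Lemma~\ref{lem:count} with $d=\lceil C\log n\rceil$ and $a=2d$. The graph has $n+O(\log n)$ vertices, at most $dn+2d^2$ edges, and obstacle number at least $cn/2-2$. For the second statement, let $n$ be a small constant times $m/\log m$.
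\end{proof}

Lemma~\ref{lem:sector} also gives a bound that involves no randomness. Let $S_a$ be the split graph with $|H|=a$ in which every subset of $H$ is the neighborhood of exactly one vertex of $B$.

\begin{thm}\label{thm:explicit}
The graph $S_a$ has $a+2^a$ vertices, a vertex cover of size $a$, and obstacle number $\Omega(2^{a/2}/a^{5/2})$.
\end{thm}
\begin{proof}
Take a representation with $h$ obstacles. Draw the lines that support the sector rays of all $x\in H$. Also draw all lines that join a vertex of $H$ to another vertex of $H$ or to a point $o_F$. These $O(a(a+h))$ lines form $O(a^2(a+h)^2)$ cells, and after a small perturbation no vertex of $B$ lies on any of them.

The cell and the guides of a vertex $v\in B$ determine which $x$ are inner for $v$, which sector at $x$ contains $v$, and whether $o_{F^*}\in R(v,x)$. By Lemma~\ref{lem:sector}, they determine $N(v)$. Hence $2^a=O(a^5(a+h)^2)$.
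\end{proof}

\section{Drawings from Integer Labels}\label{sec:labels}

We now reduce the construction of representations to a labeling problem. A \emph{layout} of a graph $G$ consists of the following.
\begin{itemize}[topsep=0pt]
\item A partition of $V(G)$ into \emph{clusters} $V_0,V_1,\dots,V_s$.
\item Integer \emph{labels} $\ell(v)$ that are distinct within each cluster.
\item A rooted binary tree $T$ whose nodes are intervals of integers. The root contains all labels of $V_0$, and each inner node is the disjoint union of its two children. The vertices of $V_0$ with labels in any one leaf form an independent set.
\end{itemize}
We write $\|T\|$ for the sum of the cardinalities of all nodes of $T$. For $i<j$ and $\delta\in\mathbb Z$, the \emph{diagonal} $\delta$ of $(V_i,V_j)$ is the set of pairs $(u,v)\in V_i\times V_j$ with $\ell(u)-\ell(v)=\delta$.

A \emph{task} is a set of non-edges of one of five types:
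\begin{enumerate}[(a),topsep=0pt]
\item all non-edges on one diagonal;
\item all pairs on a run of consecutive diagonals of $(V_i,V_j)$ that contains no edge;
\item all pairs between a vertex $x$ and the vertices of another cluster with labels in a given interval, provided that none of these pairs is an edge;
\item all pairs within an independent cluster $V_i$, where $i\ge1$;
\item a single non-edge.
\end{enumerate}
A family of tasks is \emph{compatible} if those of types (a) and (b) use distinct diagonals, and those of type (c) with the same vertex and the same cluster use disjoint intervals.

\begin{lem}\label{lem:draw}
Suppose that $h$ compatible tasks cover all non-edges of $G$ except those within $V_0$. Then $\Obsc(G)\le h+3\|T\|$.
\end{lem}
\begin{proof}[sketch]
Place the clusters on short tangent segments of a circle, spaced almost uniformly by label. Halfway between two clusters, the diagonals form separate thin strands. The segments in one strand are tangent to a convex curve, so one convex obstacle can block any subset of them. Within $V_0$, shift the two children of each node of $T$ slightly apart, as in~\cite{bcv}. The full proof is in Appendix~\ref{app}.
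\end{proof}

\section{Representations with Few Obstacles}\label{sec:upper}

Let $G$ have at most $m$ edges, where $m$ is large, and let $d\ge1$ be an integer. Let $H$ be the set of vertices of degree at least $m^{0.9}$, so that $|H|\le2m^{0.1}$. Set the isolated vertices aside. At most $2m$ vertices remain.

As long as possible, delete a vertex outside $H$ whose current degree is at most $d$. Its neighbors at that moment are its \emph{parents}. Let $L$ be the set of deleted vertices, and let $V_0$ be the set of surviving vertices outside $H$. Every edge with an endpoint in $L$ joins a vertex of $L$ to one of its parents. In particular, all neighbors in $H$ of a vertex of $L$ are parents of it. Every vertex of $V_0$ has more than $d$ neighbors in $V_0\cup H$. Put $n_0=|V_0|+1$.

\begin{lem}\label{lem:main}
Let $k\ge(\log m)^4$ be an integer with $k^{15d}\le m^{0.01}$. Then
\[
\Obsc(G)=O\Bigl(\frac mk+n_0\log\Bigl(2+\frac m{n_0}\Bigr)\Bigr).
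\]
\end{lem}
\begin{proof}
The assumptions imply $d\le\log m$, $d^3\le k$, and $k\le m^{0.001}$. Put $K=k^2$ and $r=k^7$. Choose distinct primes $q_1,\dots,q_{3d}$ in $[k^4,2k^4]$, and let $Q$ be their product. Then
\[
Q\le m^{0.01}\qquad\text{and}\qquad r^d\le m^{0.01}.
\]
Let $M$ be a multiple of $Q$ in $[m^{0.95},2m^{0.95}]$.

The graph $G[L]$ is $d$-degenerate, so it has a proper coloring with $d+1$ colors. Our clusters are these color classes, $V_0$, $H$, and the set of isolated vertices, whose labels are arbitrary. We want the label difference along almost every edge at $L$ to be divisible by one of the primes. Some edges between $L$ and $H$ will instead be gathered into large fans.

\medskip\noindent\textbf{Step 1:} Classes.

Assign a uniformly random \emph{tag} from $\{1,\dots,K\}$ to each vertex of $H$. A vertex of $L$ \emph{clashes} if two of its parents in $H$ have the same tag. Fix tags for which at most $2md^2/K$ vertices clash. The \emph{palette} of $v\in L$ is the set of tags of its parents in $H$. If $v$ clashes, we define its palette to be empty instead.

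Divide $L$ into \emph{groups} according to color, palette, and $\lfloor\log\deg v\rfloor$. There are at most $(d+1)(K+1)^d(\log m+1)\le m^{0.01}$ groups. In a group with palette $\kappa_1<\dots<\kappa_p$, let $x_j(v)$ be the parent of $v$ in $H$ with tag $\kappa_j$.

We repeat the following while the unprocessed part $U$ of a group has at least $m^{0.96}$ vertices. Choose an inclusion-maximal set $J\subseteq\{1,\dots,p\}$ for which there are vertices $y_j\in H$, $j\in J$, such that
\[
I=\{v\in U: x_j(v)=y_j\text{ for all }j\in J\}
\]
has at least $r^{-|J|}|U|$ elements. The empty set has this property, so $J$ exists. Remove $I$ from $U$ and call it a \emph{class}. The indices in $J$ are \emph{fixed} for this class, and the other indices in $\{1,\dots,p\}$ are \emph{free}.

We have $|I|\ge m^{0.95}$. By the maximality of $J$, every set $A$ of free indices and every $v\in I$ satisfy
\begin{equation}\label{eq:spread}
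|\{v'\in I: x_j(v')=x_j(v)\text{ for all }j\in A\}|\le r^{-|A|}|I|.
\end{equation}
There are at most $2m^{0.05}$ classes. At most $m^{0.97}$ vertices of $L$ belong to no class. We call them \emph{left over}.

\medskip\noindent\textbf{Step 2:} Labels of $V_0$ and $H$.

Color $G[V_0]$ greedily with the colors $1,2,\dots$. This uses $O(\sqrt m)$ colors, and $v$ receives a color that is at most $\deg v+1$. Give the colors consecutive intervals of integers. The length of each interval is the least multiple of $Q$ that is at least $m^{0.1}$ and at least the size of the color class. Within each interval, assign distinct labels uniformly at random.

Let $T$ have these intervals as its leaves, in their natural order, with the leaf of color $c$ at depth $O(\log(c+1))$. To obtain such a tree, put a balanced tree on each range $2^i\le c<2^{i+1}$ and join these trees along a path. By concavity of the logarithm,
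\begin{equation}\label{eq:T}
\|T\|=O\Bigl(m^{0.7}+\sum_{v\in V_0}\log(\deg v+2)\Bigr)=O\Bigl(m^{0.7}+n_0\log\Bigl(2+\frac m{n_0}\Bigr)\Bigr).
\end{equation}
The vertices of $H$ with tag $\kappa$ receive distinct uniformly random labels in $[2\kappa M,2\kappa M+M)$.

\medskip\noindent\textbf{Step 3:} Residues.

For every $v\in L$, number its parents outside $H$ by $1,2,\dots$. For each $i\le d$, the edges that lead to an $i$-th parent form a forest oriented towards its roots. Split this forest into two star forests by the parity of the depth of the child. We obtain $2d$ star forests on $L\cup V_0$, where an uncovered vertex counts as a star of its own. A vertex of $V_0$ is never a leaf of a star, and every star has at most $m^{0.9}$ edges.

Give each star of the $i$-th star forest a \emph{value} modulo $q_i$. If its center lies in $V_0$, the value is the label of the center. Otherwise it is chosen independently and uniformly at random. Now define a residue $z(v)$ modulo $Q$ for each $v\in L$ by the Chinese remainder theorem:
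\begin{itemize}[topsep=0pt]
\item For $i\le2d$, the residue $z(v)\bmod q_i$ is the value of the star that contains $v$ in the $i$-th star forest.
\item If $v$ lies in a class with free index $j$, then $z(v)\equiv\ell(x_j(v))\pmod{q_{2d+j}}$.
\item All remaining components of $z(v)$ are independent and uniform.
\end{itemize}

We claim that the residues are almost equidistributed on each class $I$. Let $v,v'\in I$ lie in no common star. Let $A(v,v')$ be the set of free indices $j$ with $x_j(v)=x_j(v')$. The event $z(v)=z(v')$ involves at most $6d$ labels of $V_0\cup H$.

Suppose first that these labels are drawn with replacement. Since all label intervals have length divisible by $Q$, the residues modulo different primes are then independent and uniform. So the event has probability $Q^{-1}\prod_{j\in A(v,v')}q_{2d+j}$. Drawing without replacement from intervals of length at least $m^{0.1}$ increases this by a factor of at most $1+O(d^2m^{-0.1})$. Moreover, \eqref{eq:spread} gives
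\[
\sum_{v'\in I}\ \prod_{j\in A(v,v')}q_{2d+j}\;\le\;\sum_{A}(2k^4)^{|A|}r^{-|A|}|I|\;\le\;\Bigl(1+\frac2{k^3}\Bigr)^d|I|\;=\;\bigl(1+O(k^{-2})\bigr)|I|,
\]
where $A$ ranges over all sets of free indices. The vertex $v$ shares a star with at most $3dm^{0.9}$ vertices, itself included, and this number is $O(k^{-2}|I|/Q)$.

Let $N_z$ be the number of $v\in I$ with $z(v)=z$. We have shown that
\[
\mathbb E\sum_zN_z^2\le\bigl(1+O(k^{-2})\bigr)\frac{|I|^2}{Q}.
\]
As $\sum_zN_z=|I|$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:load}
\mathbb E\sum_z\Bigl|N_z-\frac{|I|}Q\Bigr|\le\Bigl(Q\,\mathbb E\sum_zN_z^2-|I|^2\Bigr)^{1/2}=O\Bigl(\frac{|I|}k\Bigr).
\end{equation}

\medskip\noindent\textbf{Step 4:} Labels of $L$.

For $c=0,1,2,\dots$, the $c$-th \emph{chunk} is the interval of $M$ consecutive labels that starts at $c(2K+3)M$. Reserve $\lceil|I|/M\rceil$ chunks for each class $I$. They contain each residue modulo $Q$ at least $|I|/Q$ times. As far as possible, give each $v\in I$ a label in these chunks that is congruent to $z(v)$ modulo $Q$. The vertices that cannot be served \emph{overflow}.

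By~\eqref{eq:load}, the expected fraction of a class that overflows is $O(1/k)$. Degrees within a class differ by a factor of at most~$2$. So we can fix all random choices such that the degrees of the overflowing vertices add up to $O(m/k)$.

All other labels come from further chunks. Each left-over vertex $v$ gets its own block of $Q$ consecutive labels and takes the one congruent to $z(v)$. Overflowing vertices get arbitrary unused labels. In total we need $O(m^{0.05})$ chunks, so all labels of $L$ are $O(Km)$. The labels of $V_0$ and $H$ can be taken to be $O(Km)$ as well.

\medskip\noindent\textbf{Step 5:} Tasks.

A \emph{bundle} is the set of pairs between the vertices in one chunk and the vertices of $H$ with one tag. For chunk $c$ and tag $\kappa$, the label differences are less than $M$ away from $c(2K+3)M-2\kappa M$. Hence different bundles use disjoint ranges of diagonals.

Call a bundle a \emph{fan} if its chunk is reserved for a class and its tag is $\kappa_j$ for a fixed index $j$ of that class. The edges of a fan are exactly the pairs that contain $y_j$. So its non-edges are covered by tasks of type~(c), one for each other vertex of $H$ with tag $\kappa_j$. There are $O(dm^{0.05})$ fans, and they need $O(m^{0.15})$ tasks in total. We use no further tasks on their diagonals.

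Consider an edge from $v\in L$ to one of its parents, and suppose that it belongs to no fan. By construction, its label difference is divisible by one of $q_1,\dots,q_{3d}$, unless
\begin{itemize}[topsep=0pt]
\item one of its endpoints overflows, or
\item the parent lies in $H$, and $v$ clashes or is left over.
\end{itemize}
The number of these exceptional edges is $O(m/k+md^3/K+dm^{0.97})=O(m/k)$.

There are $O(d^2)$ pairs of clusters that involve a color class of $L$. For each pair that can contain an edge, only $O(Km)$ diagonals are relevant, and $O(dKm/k^4)$ of them have $\delta$ divisible by one of the primes. Outside the fans, the number of diagonals of these cluster pairs that contain an edge is therefore
\[
O\bigl(d^3Km/k^4+m/k\bigr)=O(m/k).
\]
Use a task of type~(a) for each of them. These diagonals and the fans split the remaining diagonals into $O(m/k)$ edge-free runs. Use a task of type~(b) for each run.

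It remains to treat the following pairs.
\begin{itemize}[topsep=0pt]
\item Between $V_0$ and $H$, we use a task of type~(a) for every non-empty diagonal. These are $O(n_0+KM)$ tasks.
\item Between the isolated vertices and each other cluster, one task of type~(b) suffices.
\item The $d+2$ independent clusters get one task of type~(d) each.
\item The $O(m^{0.2})$ non-edges within $H$ get one task of type~(e) each.
\end{itemize}
The tasks are compatible, and their number is $O(m/k+n_0)$. Now Lemma~\ref{lem:draw} and~\eqref{eq:T} give the claimed bound.
\end{proof}

\begin{thm}\label{thm:upper}
Every graph with $m$ edges has convex obstacle number
\[
O\Bigl(\frac{m(\log\log m)^2}{\log m}\Bigr).
\]
\end{thm}
\begin{proof}
Put $k=\lceil(\log m)^4\rceil$, and let $d$ be the largest integer with $k^{15d}\le m^{0.01}$. Then $d=\Theta(\log m/\log\log m)$. All vertices of $V_0$ have degree greater than $d$, so $n_0=O(m/d)$. Lemma~\ref{lem:main} gives $O(m/k+(m/d)\log d)$ obstacles.
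\end{proof}

For graphs of bounded degeneracy, the same lemma saves a power of $n$, and Lemma~\ref{lem:count} shows that the saving has the right order.

\begin{thm}\label{thm:degenerate}
There are constants $c',C'>0$ such that the following holds for every $D\ge1$ and all sufficiently large $n$. The maximum convex obstacle number of $D$-degenerate $n$-vertex graphs lies between $n^{1-C'/D}$ and $n^{1-c'/D}$.
\end{thm}
\begin{proof}
For the upper bound, put $m=Dn$, $d=4D$, and $k=\lfloor m^{1/(1500d)}\rfloor$. The graph $G[V_0\cup H]$ has at least $2D|V_0|$ and at most $D(|V_0|+|H|)$ edges. Hence $|V_0|\le|H|\le2m^{0.1}$, and Lemma~\ref{lem:main} gives $O(m/k)$ obstacles.

For the lower bound, let $C$ be the constant from Lemma~\ref{lem:count}, and put $C'=2C$. If $D\le C'$, the claim is trivial. Otherwise, let $n'=\lfloor n/2\rfloor$ and $a=\lceil Dn^{C/D}\rceil$. The graph $G^-(n',a,D)$ is $D$-degenerate and has at most $n$ vertices. By Lemma~\ref{lem:count}, some outcome has convex obstacle number $\Omega(n^{1-C/D})$. Adding isolated vertices does not decrease this number.
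\end{proof}

\begin{thebibliography}{15}

\bibitem{aabl}
Alon, N., Angel, O., Benjamini, I., Lubetzky, E.: Sums and products along sparse graphs. Israel J. Math. 188, 353--384 (2012)

\bibitem{akl}
Alpert, H., Koch, C., Laison, J.D.: Obstacle numbers of graphs. Discrete Comput. Geom. 44(1), 223--244 (2010)

\bibitem{alwz}
Alweiss, R., Lovett, S., Wu, K., Zhang, J.: Improved bounds for the sunflower lemma. Ann. of Math. 194(3), 795--815 (2021)

\bibitem{bcg}
Balko, M., Chaplick, S., Ganian, R., Gupta, S., Hoffmann, M., Valtr, P., Wolff, A.: Bounding and computing obstacle numbers of graphs. arXiv:2206.15414 (2022)

\bibitem{bcv}
Balko, M., Cibulka, J., Valtr, P.: Drawing graphs using a small number of obstacles. Discrete Comput. Geom. 59(1), 143--164 (2018)

\bibitem{bcf}
Berman, L.W., Chappell, G.G., Faudree, J.R., Gimbel, J., Hartman, C., Williams, G.I.: Graphs with obstacle number greater than one. arXiv:1606.03782 (2016)

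\bibitem{clpw}
Chaplick, S., Lipp, F., Park, J., Wolff, A.: Obstructing visibilities with one obstacle. In: Proc. GD 2016. arXiv:1607.00278

\bibitem{dhkl}
Di Giacomo, E., Haase, C., Kindermann, P., Liotta, G.: Planar unit-disk obstacle number of trees. arXiv:2611.36677 (2026)

\bibitem{dm}
Dujmovi\'c, V., Morin, P.: On obstacle numbers. Electron. J. Combin. 22(3), \#P3.1 (2015)

\bibitem{fkk}
Firman, O., Kindermann, P., Klawitter, J., Klemz, B., Klesen, F., Wolff, A.: Outside-obstacle representations with all vertices on the outer face. In: Proc. GD 2022

\bibitem{fss}
Fulek, R., Saeedi, N., Sar{\i}\"oz, D.: Convex obstacle numbers of outerplanar graphs and bipartite permutation graphs. In: Thirty Essays on Geometric Graph Theory, pp. 249--261. Springer (2013)

\bibitem{gp}
Goodman, J.E., Pollack, R.: Upper bounds for configurations and polytopes in $\mathbb R^d$. Discrete Comput. Geom. 1, 219--227 (1986)

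\bibitem{kz}
Kupavskii, A., Zakharov, D.: Spread approximations for forbidden intersections problems. Adv. Math. 445 (2024)

\bibitem{mpp}
Mukkamala, P., Pach, J., P\'alv\"olgyi, D.: Lower bounds on the obstacle number of graphs. Electron. J. Combin. 19(2), \#P32 (2012)

\bibitem{mps}
Mukkamala, P., Pach, J., Sar{\i}\"oz, D.: Graphs with large obstacle numbers. In: Proc. WG 2010. LNCS, vol. 6410, pp. 292--303. Springer (2010)

\end{thebibliography}

\appendix
\section{Missing Proof of Section~\ref{sec:labels}}\label{app}

We prove Lemma~\ref{lem:draw}. The following observation is the mechanism behind the caps of~\cite{bcv}.

\begin{obs}\label{obs:cap}
Let $e_1,\dots,e_p$ be lines, each with a chosen open side. Suppose that each $e_i$ has a point $c_i$ that lies on the chosen side of all the other lines. Then, for every non-empty index set $X$, some convex polygon arbitrarily close to $\conv\{c_i:i\in X\}$ has every $c_i$ with $i\in X$ in its interior and misses every $e_j$ with $j\notin X$.
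\end{obs}
\begin{proof}
Take the convex hull of sufficiently small triangles around the points $c_i$, $i\in X$.
\end{proof}

\begin{proof}[of Lemma~\ref{lem:draw}]
Choose a \emph{center} on the unit circle for each cluster. We require that no two centers are antipodal and that no chord between centers contains the midpoint of another such chord. Place each vertex $v$ on the tangent at the center of its cluster, at signed counterclockwise distance $f(\ell(v))$, where
\[
f(\ell)=\eps\ell+\eps^2\ell^2.
\]
The layout is fixed and $\eps>0$ is sufficiently small. In this proof, implied constants may depend on the layout and on the centers.

Every obstacle that we construct stays at positive distance from all edges, and its interior meets each pair that it is meant to block. These conditions survive the smaller and smaller displacements of vertices made later.

\medskip\noindent\textbf{Tasks of types (a) and (b).}
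Consider two clusters. After a rotation, their centers are $(\cos\theta,\pm\sin\theta)$ with $0<\theta<\pi/2$. An upper vertex with label $\ell$ and a lower vertex with label $\ell'$ lie at
\[
(\cos\theta-g\sin\theta,\ \sin\theta+g\cos\theta)\quad\text{and}\quad(\cos\theta+g'\sin\theta,\ -\sin\theta+g'\cos\theta),
\]
where $g=f(\ell)$ and $g'=f(\ell')$. For $y=O(\eps)$, the line through them is
\[
x=\cos\theta+\frac{g'-g}2\sin\theta+\frac{(g+g')^2}4\cos\theta-\frac{g+g'}2\,y+O(\eps^3).
\]
Put $\delta=\ell'-\ell$, $w=\ell+\ell'$, and $y=\eps Y$. Then
\begin{equation}\label{eq:strand}
x=\cos\theta+\frac{\eps\delta\sin\theta}2+\eps^2\Bigl(\frac{w^2\cos\theta}4-\frac{w(Y-\delta\sin\theta)}2\Bigr)+O(\eps^3).
\end{equation}
So, for bounded $Y$, each diagonal stays within $O(\eps^2)$ of a vertical line, and consecutive vertical lines have distance $\eps\sin\theta/2$. No edge of another pair of clusters comes near this region.

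A task of type~(b) is thus served by a thin rectangle along the line $y=0$. For type~(a), fix $\delta$. Since $\cos\theta>0$, the bracket in~\eqref{eq:strand} is a strictly convex function of $w$. For $Y=\delta\sin\theta+w_0\cos\theta$, its unique minimum is at $w=w_0$. Hence every line of the diagonal is strictly leftmost among them at some bounded $Y$. Observation~\ref{obs:cap} provides the obstacle, and it lies within $O(\eps^2)$ of the vertical line of this diagonal. Obstacles for different diagonals are therefore disjoint.

\medskip\noindent\textbf{Pairs within $V_0$.}
Now $\eps$ is fixed. Rotate the plane so that the tangent that carries $V_0$ is vertical and $v\in V_0$ has height $f(\ell(v))$. Choose $\eta_0\gg\eta_1\gg\dots>0$, where $\eta_0$ and all ratios $\eta_{j+1}/\eta_j$ are sufficiently small. For each inner node of $T$ at depth $j$, move the vertices of one child by $\eta_j$ to the left and those of the other child by $\eta_j$ to the right.

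Fix an inner node $\nu$ at depth $j$. Use a horizontal coordinate $X$ in which its children lie at $X=-1+o(1)$ and $X=1+o(1)$. Here $o(1)$ refers to the choice of the $\eta_i$. Take labels $\ell$ and $\ell'$ in the left and the right child, and define $\delta$ and $w$ as before. At $X=\eps Y$, the segment between the two vertices has height
\begin{equation}\label{eq:inner}
\frac{\eps w}2+\eps^2\Bigl(\frac{w^2+\delta^2}4+\frac{Y\delta}2\Bigr)+O(\eps^3)+o(1).
\end{equation}
Segments with different $w$ form separate strands. Within a strand, the segment with difference $\delta$ is strictly lowest at $Y=-\delta$.

We check which other edges come near these points. An edge within $V_0$ \emph{belongs} to the node whose children separate its endpoints.
\begin{itemize}[topsep=0pt]
\item Edges that belong to proper descendants of $\nu$ stay near $X=\pm1$.
\item Edges that belong to nodes disjoint from $\nu$ occupy a different range of heights.
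\item An edge that belongs to a proper ancestor of $\nu$, or that leaves $V_0$, stays within $o(1)$ of the height $f(\ell)$ of one of its endpoints as long as $|X|\le1$.
\end{itemize}
The horizontal line at height $f(\ell)$ is the case $w=2\ell$, $\delta=0$ of~\eqref{eq:inner}. No pair between the children has $\delta=0$. So we can add these horizontal lines to their strands and apply Observation~\ref{obs:cap}. One convex obstacle per value of $w$ then blocks the non-edges of that strand and misses all edges. This uses at most $2|\nu|$ obstacles, all of them near $X=0$.

The vertices of a leaf lie on a vertical line. Put a tiny square on this line halfway between the heights of any two consecutive labels of the leaf. Near this line, every edge is close to one of the heights $f(\ell)$, so the squares miss all edges. They block all pairs within the leaf. Altogether we have used at most $3\|T\|$ pairwise disjoint obstacles for $V_0$.

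\medskip\noindent\textbf{Tasks of types (c), (d), and (e).}
Move the vertices of each cluster $V_i$, $i\ge1$, slightly onto a very flat strictly convex arc that bulges towards the center of the circle. Then perturb all vertices into general position. An edge to another cluster meets $\conv V_i$ only in its endpoint. If $V_i$ is independent, take the convex hull of tiny triangles around the midpoints of all its pairs. This obstacle serves the task of type~(d).

Seen from a vertex $x$, every other cluster occupies its own angular range, and its vertices appear in the order of their labels. Hence a task of type~(c) is served by a thin polygon across the corresponding angle. We place it so close to $x$ that it misses the earlier obstacles and all edges that are not incident to $x$. Compatible tasks at $x$ use disjoint angles.

Finally, consider a non-edge of type~(e) that is not yet blocked. Its segment contains a point that lies on no edge, and a tiny triangle around this point blocks it. We have used at most one convex obstacle per task, and all obstacles are pairwise disjoint.
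\end{proof}

\end{document}
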